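\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform nilpotent Jordan constants]{Gonality and Iitaka volume bound the nilpotent Jordan constants of birational automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Guld, a finite group of birational automorphisms of a variety $X$ in characteristic zero has a nilpotent subgroup of class at most two whose index is bounded in terms of $X$. We replace the dependence on $X$ by numerical invariants. There is a nilpotent subgroup whose index is bounded by the dimension and the connecting gonality of $X$ alone, hence also by the dimension and the degree of irrationality. For class two we obtain a bound which is linear in the Iitaka volume of the base of the MRC fibration. This order of growth is optimal, and we improve it by a power when the gonality is bounded.
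\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $X$ be a geometrically integral variety over a field of characteristic zero. Extend scalars to an uncountable algebraically closed field.\begin{itemize}
\item The \emph{connecting gonality} $\cg(X)$ is the least $d$ such that two very general points of $X$ lie on an irreducible curve whose normalization has gonality at most $d$ (\cite{BDELU}).
\item Let $Z$ be a smooth projective model of the base of the maximal rationally connected (MRC) fibration of $X$. Its Kodaira dimension $\kappa$ is non-negative by Theorem \ref{GMM}. We put $v(X)=\limsup_m \kappa!\,h^0(Z,mK_Z)/m^{\kappa}$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $n$ and $d$ be positive integers. There are constants $J=J(n,d)$ and $C=C(n)$ such that if
\begin{itemize}
\item $X$ is a geometrically integral variety of dimension $n$ over a field of characteristic zero, with $\cg(X)\le d$,
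\item $G\le\Bir(X)$ is a finite subgroup,
\end{itemize}
then $G$ contains
\begin{enumerate}[(i)]
\item a normal nilpotent subgroup of class at most $n$ and index at most $J$,
\item a normal nilpotent subgroup of class at most two and index at most $C\,v(X)$,
\item a nilpotent subgroup of class at most two and index at most $J\,v(X)^{1-1/(2n^2)}$.
\end{enumerate}
\end{thm}

If $X\dashrightarrow\mathbb P^n$ has degree $d$, then the preimages of lines show that $\cg(X)\le d$. This gives a statement about fields.

\begin{cor}
Let $k$ be algebraically closed of characteristic zero, and let $K$ be any extension of $k(x_1,\dots,x_n)$ of degree at most $d$. Every finite subgroup of $\Aut(K/k)$ has a normal nilpotent subgroup of index at most $J(n,d)$. In particular its non-abelian finite simple subgroups have order at most $J(n,d)$.
\end{cor}

\begin{rem}
Let $Y$ be an \'etale Galois cover of a curve of genus two with group $A_m$, $m\ge5$, and let $X=Y\times\mathbb P^{n-1}$. Then $v(X)=2|A_m|$, so (ii) is optimal up to the value of $C(n)$. For $n\ge2$ the same example shows that the covering gonality cannot replace $\cg(X)$ in (i). Double covers of $\mathbb P^n$ have $\cg\le2$ and unbounded $v$, so (ii) does not imply (i).

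We have not been able to decide whether the class in (i) can be lowered to two. The constants are not effective.
\end{rem}

\subsection{History}
Prokhorov and Shramov \cite{PS16}, together with Birkar \cite{Bi21}, proved that finite birational groups of rationally connected varieties have abelian subgroups of index bounded by the dimension. This is the case $\cg(X)=1$. They also proved the Jordan property for each non-uniruled variety, with a constant depending on the variety \cite{PS14}. For varieties of general type, Hacon, McKernan and Xu bounded $|\Bir(X)|$ linearly in the volume \cite{HMX13}.

Zarhin \cite{Za14} showed that abelian subgroups do not suffice in general. Guld proved that nilpotent ones do \cite{Gu19}, and then that class two is enough \cite{Gu20}. Szab\'o \cite{Sz23} showed that the family of groups in this theorem cannot be made smaller. Guld's bound on the index depends in an unspecified way on the birational class of $Z$, and Theorem \ref{main} concerns this dependence. For curves, (i) follows from the Castelnuovo--Severi inequality.

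Besides journal literature, the proof uses three theorems from preprints of 2026: the existence of good minimal models \cite{OA1}, the index theorem \cite{OA2}, and the torsion bound of Looper and Yap \cite{LY26}. They are stated as Theorems \ref{GMM}, \ref{index} and \ref{LY}.

\subsection{Description of the proof}
We use induction on $n$ and $d$. A variety which is not of general type has an MRC fibration or an Iitaka fibration onto a variety of smaller dimension. We show that the subgroup acting along the fibres is central up to bounded index. For the MRC fibration this is a form of the fixed subvariety argument of \cite{PS16,Gu20}. For the Iitaka fibration we need a uniform bound for finite groups acting on Calabi--Yau varieties. Its proof adapts to finite groups the methods behind the index theorem \cite{OA3,OA2} and the determinant argument on the diagonal of \cite{OA1}, with a Wronskian in place of Frobenius.

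Now let $X$ be of general type. If the canonical class has a small Seshadri constant, there is an equivariant fibration whose fibres have bounded volume. This uses the differentiation technique of \cite{EKL95}, as developed in \cite{HK03,AI20}. If the Seshadri constant is large, we prove a substitute for the Castelnuovo--Severi inequality (Proposition \ref{Cast}). It transfers the action to a variety of at most half the gonality, and it is the key to (i). Comparing a pencil with the diagonal goes back to Castelnuovo; see also \cite{HT12}. The way we count conditions along the diagonal is taken from \cite[Section 3]{OA2}.

\subsection{Structure of the article}
Section \ref{P} collects the results we quote and some consequences. Section \ref{LP} deals with local positivity. Sections \ref{GT} and \ref{CY} treat varieties of general type and Calabi--Yau varieties. Section \ref{FA} studies groups acting along fibres, and Section \ref{PMT} completes the proof.

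\section{Preliminaries}\label{P}

\subsection{Reduction to the complex numbers}
The pair $(X,G)$ is defined over a finitely generated field, and $\cg$ and $v$ are geometric invariants. So we work over $\C$. By \cite[Lemma-Definition 3.1]{PS14}, a finite birational action is regular on some smooth projective model.

We write $R(X)$ for the base of the MRC fibration of a resolution of $X$. It is non-uniruled and functorial for dominant rational maps, and it does not change under fibrations with rationally connected general fibres \cite{GHS03}. The connecting gonality does not increase under dominant rational maps. A geometric generic fibre is regarded as a complex variety, since its ground field is isomorphic to $\C$.

When a countable algebraically closed field of definition $k_0\subset\C$ is fixed, a complex point is called \emph{generic} if it lies in no proper $k_0$-subvariety. The group $\Aut(\C/k_0)$ is transitive on generic points.

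\subsection{Nilpotent groups}
\emph{Bounded} means bounded in terms of $n$, and \emph{$d$-bounded} means bounded in terms of $n$ and $d$. A group has \emph{rank} at most $r$ if each subgroup is generated by $r$ elements. We use three standard facts.
\begin{itemize}
\item A finite subgroup of $\GL_n$ in characteristic zero has a characteristic abelian subgroup of bounded index and rank at most $n$ (Jordan, Chermak--Delgado).
\item A finite group of automorphisms of an abelian variety of dimension at most $n$ has bounded order (Minkowski). Its fixed subgroup has boundedly many components.
\item A group of bounded rank has boundedly many subgroups of bounded index. So each of them contains a characteristic subgroup of bounded index.
\end{itemize}

\begin{defn}
A normal subgroup $K$ of a finite group $G$ is \emph{almost central} if it has a subgroup of bounded index and rank at most $2n$ which lies in the centre of a subgroup of bounded index in $G$.
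\end{defn}

This definition and the next lemma are also used with $d$-bounded constants.

\begin{lem}\label{ext}
Let $G/K$ have bounded rank and a nilpotent subgroup of class at most $c$ and bounded index. If $|K|$ is bounded, then $G$ has the same properties. If $K$ is almost central, then $G$ has them with $c+1$ in place of $c$.
\end{lem}
\begin{proof}
Rank is subadditive in extensions. We may assume that $G/K$ has class at most $c$. Let $m=|K|$ be bounded; the case $c=0$ is clear. Passing to the centralizer of $K$, we may assume that $K$ is central. The commutator $[x_0,\dots,x_c]$ is then multilinear on $G/[G,G]$ with values in $K$. So it is trivial on $G^{m}[G,G]$, which has bounded index. For the second claim, pass to a subgroup of bounded index, divide by the central subgroup, and apply the first claim.
\end{proof}

\subsection{The Minimal Model Program and boundedness}
Coefficients of the form $1-1/m$ are called \emph{standard}. If a finite group $G$ acts on a klt variety $V$, then $K_V$ is the pullback of $K_{V/G}+\Delta$, where the \emph{branch divisor} $\Delta$ has standard coefficients and $(V/G,\Delta)$ is klt. We use \cite{BCHM} and its equivariant form freely.

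\begin{thm}[{\cite[Theorem 11.1]{OA1}}]\label{GMM}
A projective klt pair $(Y,\Delta)$ with rational boundary and $K_Y+\Delta$ pseudo-effective has a good minimal model.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{OA2}; \cite[Corollary 1.6]{JL} up to dimension three}]\label{index}
For each $n$ and finite set $\Phi\subset[0,1]\cap\Q$ there is $m>0$ with the following property. If $(Y,\Delta)$ is a connected projective slc pair of dimension at most $n$, with coefficients in $\Phi$ and $K_Y+\Delta\sim_\Q0$, then $m(K_Y+\Delta)$ is Cartier and trivial.
\end{thm}

\begin{thm}\label{bdd}
The following hold for projective varieties of dimension at most $n$.
\begin{enumerate}[(a)]
\item \cite[Theorem 1.3]{HMX14} There is a bounded $m$ such that, for $F$ smooth of general type and $\Gamma\le\Bir(F)$, the space $H^0(F,mK_F)^\Gamma$ defines a birational map on $F/\Gamma$.
\item \cite[Theorem 1.3]{BZ16}, \cite[Lemma 2.48]{Bi19} Let $(S,\Delta_S+M)$ be a generalized klt pair whose boundary coefficients lie in a fixed DCC set and whose nef part has bounded Cartier index. There is a fixed $\epsilon>0$ such that $\vol(K_S+\Delta_S+M)\ge\epsilon$ if this divisor is big, and the pair is generalized $\epsilon$-lc if it is $\Q$-linearly trivial.
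\item \cite[Theorem 1.1]{Bi21} For fixed $\epsilon>0$, the varieties underlying $\epsilon$-lc log Fano pairs form a bounded family.
\end{enumerate}
\end{thm}

Denominator bounds like the next one appear in \cite[Proposition 4.1]{OA3}. We deduce the version we need from Theorem \ref{index}.

\begin{lem}\label{den}
Let $(Y,\Delta)$ be a projective klt pair of dimension at most $n$ with standard coefficients. Let $f:Y\to S$ be a contraction with $K_Y+\Delta\sim_\Q f^*D$. Then the canonical bundle formula $D\sim_\Q K_S+\Delta_S+M$ gives a generalized pair as in Theorem \ref{bdd}(b), with data depending only on $n$.
\end{lem}
\begin{proof}
By \cite{Am05} and the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX14}, only the Cartier index needs proof. The global ACC \cite[Theorem 1.5]{HMX14} puts the horizontal coefficients of $\Delta$ in a finite set. So a bounded multiple $r(K_Y+\Delta)$ is trivial on the generic fibre. Choose a rational $r$-canonical form $\omega$, and $D$ in its class, so that $K_Y+\Delta=f^*D$ with $K_Y=\operatorname{div}(\omega)/r$. Modulo $\ZZ$, the coefficient of $M$ at a prime divisor $P$ on a smooth model of $S$ is
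\[\mu=\min_E\frac{1+\ord_E(\omega)/r}{\ord_E(f^*P)},\]
where $E$ runs over the prime divisors over $Y$ dominating $P$. We must bound the denominator of $\mu$. Cutting by general hyperplanes, we may assume that $S$ is a curve.

On a log resolution take the boundary formed by the horizontal part of $\Delta$, the reduced fibre over $P$, and the horizontal exceptional divisors with coefficients close to $1$. It has a good minimal model over $S$, by \cite[Theorem 1.1]{HX13} applied after subtracting a small multiple of $f^*P$. So we may assume that $\Delta$ is horizontal, $Y_0$ is the reduced fibre, $(Y,\Delta+Y_0)$ is $\Q$-factorial dlt, and $E_0=K_Y+\Delta+Y_0$ equals $\mu f^*P$ near $Y_0$.

Adjunction makes $Y_0$ a connected slc pair. Its coefficients lie in a finite set by the global ACC. This bounds the local Cartier indices at the points of codimension one of $Y_0$: such a point is either a normal crossing point, or a cyclic quotient point of some order $e$ at which the different lies in $[1-1/e,1)$. Choose a bounded multiple $m$ of $r$ which clears these indices and satisfies Theorem \ref{index} for $Y_0$.

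The sheaf $\OO(mE_0)/\OO(mE_0-Y_0)$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}, and is trivial outside codimension two on $Y_0$. So it is $\OO_{Y_0}$. Moreover $mE_0-Y_0\sim_\Q K_Y+\Delta$ over $S$, hence $R^1f_*\OO(mE_0-Y_0)$ is torsion free \cite[Theorem 2.16]{Ko97}. Therefore the section $1$ lifts to a section of $m\mu f^*P$ near the fibre. The lift is a rational function on $S$ of order $-m\mu$ at $P$. Thus $m\mu\in\ZZ$.
\end{proof}

\subsection{Abelian varieties}
If $V$ is projective and klt with $K_V\sim_\Q0$, then $\Aut^0(V)$ is an abelian variety \cite[Proposition 4.6]{Am05}. An abelian variety acting faithfully and birationally on a variety maps to its Albanese variety with finite kernel \cite{Ma63}. In particular its dimension is at most the irregularity $q$.

\begin{thm}[{\cite[Theorem 1.1]{LY26}}]\label{LY}
An abelian variety of dimension at most $n$ and zero trace over the function field of a complex curve of gonality at most $d$ has $d$-bounded rational torsion.
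\end{thm}

\begin{lem}\label{tors}
Let $\mathcal A$ be an abelian variety of dimension at most $n$ over $\C(B)$ with zero $\C(B)/\C$-trace. Its rational torsion is bounded if $\mathcal A$ is isotrivial, and $d$-bounded if $\cg(B)\le d$.
\end{lem}
\begin{proof}
Spread $\mathcal A$ out over a smooth open set $U\subset B$, and let $\pi=\pi_1(U,b)$ act on $\Lambda=H_1(\mathcal A_b,\ZZ)$. The rational torsion is $(\Lambda\otimes\Q/\ZZ)^\pi$. By the theorem of the fixed part, zero trace means $\Lambda^\pi=0$. In the isotrivial case $\pi$ acts through a finite group of bounded order, and this order kills the rational torsion.

In general we may therefore divide by the largest isotrivial subvariety, and assume that no non-zero vector of $\Lambda$ has a finite orbit. Take $b$ very general. There is a topologically locally trivial family of open curves of gonality at most $d$ which dominates $U$ and has a section contracted to $b$. The fundamental group of its total space is generated by those of a fibre and the section, and its image has finite index in $\pi$. So $\mathcal A$ has zero trace over a fibre. Torsion specializes injectively, and Theorem \ref{LY} applies.
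\end{proof}

\section{Local positivity}\label{LP}

Let $L$ be an ample $\Q$-divisor on a normal projective variety $U$ of dimension $N$, and let $u$ be generic. The \emph{Seshadri constant} and the \emph{width} are
\[\eps(U)=\inf_{C\ni u}\frac{L\cdot C}{\mult_uC},\qquad w(U)=\sup\{\mult_uD:\ 0\le D\sim_\Q L\}.\]
One has $\eps(U)\le(L^N)^{1/N}\le w(U)$. If $F$ is of general type and $\Gamma\le\Bir(F)$, then $\eps(F/\Gamma)$ and $w(F/\Gamma)$ refer to the quotient of the canonical model, polarized by the descended canonical class. Theorem \ref{bdd}(a) gives
\begin{equation}\label{hmx}
\eps(F/\Gamma)\ge 1/m,\qquad |\Gamma|\le m^{\dim F}\vol(K_F).
\end{equation}

\begin{lem}\label{count}
Let $V$ be a projective $n$-fold with canonical singularities and smooth locus $V_0$. Let $L$ be ample and $K_V\sim_\Q\theta L$, where $\theta\in\{0,1\}$. If $kL$ is Cartier and $b=k+\theta j$, then, as $b\to\infty$,
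\[h^0\bigl(V_0,S^j\Omega\otimes\OO(kL)\bigr)\le(1+o(1))\binom{j+n-1}{n-1}\frac{b^nL^n}{(n-1)!}.\]
\end{lem}
\begin{proof}
Let $D\subset V_0$ be the intersection of $n-1$ general members of $|aL|$, with $a$ large and fixed. The bundle $\Omega|_D$ is nef \cite{Mi87} of degree $\theta L\cdot D$. So subsheaves of $\mathcal E=S^j\Omega\otimes\OO(kL)|_D$ have slope at most $bL\cdot D$. Filter the sections by their order $i$ along $D$. The $i$-th quotient embeds in $H^0(D,\mathcal E\otimes S^i(\OO(-aL)^{n-1}))$, which is zero for $i>b/a$. In total there are at most $\binom{\lfloor b/a\rfloor+n-1}{n-1}$ summands, each with at most $(ba^{n-1}L^n+1)\operatorname{rk}\mathcal E$ sections.
\end{proof}

\begin{lem}\label{gap}
Let
\begin{itemize}
\item $V$ be a projective $N$-fold with canonical singularities,
\item $\pi:V\to U=V/\Gamma$ be the quotient by a finite group $\Gamma\le\Aut(V)$,
\item $L$ be ample on $U$, with $K_V\sim_\Q\theta\pi^*L$ and $\theta\in\{0,1\}$,
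\item $\lambda\ge2$ and $w(U)>2\lambda^N\eps(U)$.
\end{itemize}
Then $U$ has a rational fibration with very general fibre $Z$, $0<\dim Z<N$, which is preserved by all semilinear automorphisms of $(U,L)$. If a component $F$ of $\pi^{-1}(Z)$ is of general type and $\Gamma_F$ is its stabilizer, then
\[\eps(F/\Gamma_F)\le2\theta\,\eps(U)+\frac{N+1}{\lambda-1}.\]
\end{lem}
\begin{proof}
Write $\eps=\eps(U)$. For generic $u$, let $B_t(u)$ be the intersection of the supports of all effective $D\sim_\Q L$ with $\mult_uD>t$. If $y\in B_t(u)$ is also generic, then every effective $D\sim_\Q L$ satisfies
\begin{equation}\label{diff}
\mult_yD\ge\mult_uD-t.
\end{equation}
Indeed, let $\mathcal Z\subset U\times U$ be the $k_0$-closure of $(y,u)$. The sections of $kL$ of order at least $j$ at $u$ are spanned by the $s(\cdot,u)$, where $s\in H^0(kL)\otimes k_0(U)$ has order at least $j$ along the diagonal. A derivative of $s$ of order less than $j-kt$ in the second variable has order greater than $kt$ along the diagonal, so it vanishes on $\mathcal Z$. As $\mathcal Z$ dominates the first factor, $s$ has order at least $j-kt$ along $\mathcal Z$ (compare \cite[Proposition 2.3]{EKL95}). This proves \eqref{diff}. In particular $B_t(y)\subset B_{2t}(u)$.

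For $2\eps\le t<w(U)$ the set $B_t(u)$ is proper, and it contains every curve $C\ni u$ with $L\cdot C\le2\eps\mult_uC$. Hence for some least $i<N$ and $t=2\lambda^i\eps$, the sets $B_t(u)$ and $B_{\lambda t}(u)$ have the same dimension at $u$. Let $Z$ be a component of $B_t(u)$ through $u$ of this dimension. It is also a component of $B_{\lambda t}(u)$.

For very general $y\in Z$ we have $B_t(y)\subset B_{\lambda t}(u)$ and $\dim_yB_t(y)=\dim Z$. So $B_t(y)$ coincides with $Z$ near $y$. Thus for every generic $y$ there is a unique component $Z_y$ of $B_t(y)$ through $y$. The rule $y\mapsto[Z_y]$ commutes with $\Aut(\C/k_0)$, so it is a rational map to the Chow variety. Its fibre through $u$ is $Z$, and the construction is canonical.

Choose finitely many divisors of multiplicity greater than $\lambda t$ at $u$ which cut out $B_{\lambda t}(u)$. For suitable $k$ they span a subsystem of $|kL|$. At the generic point of $Z$ its base ideal is primary to the maximal ideal, and has order at least $k(\lambda-1)t$ by \eqref{diff}. Averaging general members and taking the log canonical threshold there, we get $\Delta\sim_\Q cL$ with $c\le N/((\lambda-1)t)$ such that $F$ is an lc centre of $(V,\pi^*\Delta)$. By adjunction \cite[Theorem 1.1]{FH23}, on the normalization of $F$ we have
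\[(\theta+\delta)\pi^*L\sim_\Q K_{F^\nu}+\Theta,\qquad\Theta\ge0,\]
for any rational $\delta>c$. Take $\delta\le(N+1)/((\lambda-1)t)$.

Consequently the pluricanonical systems of a resolution of $F$ embed in multiples of $(\theta+\delta)\pi^*L$. So on a common resolution, $(\theta+\delta)\pi^*L$ minus the canonical class of the canonical model of $F$ is $\Q$-effective, and the same holds on the quotient by $\Gamma_F$. Intersect with a curve $C\subset Z$ through a very general $y\in Z$ with $L\cdot C\le2\eps\mult_yC$. This gives $\eps(F/\Gamma_F)\le2\eps(\theta+\delta)$, and $2\eps\le t$.
\end{proof}

\section{Finite group actions on varieties of general type}\label{GT}

\begin{prop}\label{small}
Let $X$ be an $n$-fold of general type with $\eps(X)\le\tau$. There is a $\Bir(X)$-equivariant dominant rational map $X\dashrightarrow B$ with $\dim B<n$, such that the kernel of $\Bir(X)\to\Bir(B)$ is bounded in terms of $n$ and $\tau$.
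\end{prop}
\begin{proof}
If $w(X)\le2^{n+1}\eps(X)$, then $\vol(K_X)\le(2^{n+1}\tau)^n$, and we take $B$ to be a point. Otherwise apply Lemma \ref{gap} to the canonical model with $\Gamma=1$, $\theta=1$ and $\lambda=2$. The geometric generic fibre $F$ is of general type, and $\eps(F)\le2\tau+n+1$. Repeat the argument with $F$. The fibration found on $F$ is preserved by semilinear automorphisms, so it descends to an equivariant fibration of $X$. After fewer than $n$ steps the fibre has positive dimension and volume bounded in terms of $n$ and $\tau$. The kernel acts faithfully on it, and \eqref{hmx} applies.
\end{proof}

\begin{prop}\label{Cast}
Put $N_0=n(3d+2)^{2n}$. Let
\begin{itemize}
\item $X$ be an $n$-fold of general type with $\cg(X)\le d$ and $\eps(X)>N_0+1$,
\item $G\le\Bir(X)$.
\end{itemize}
Then there are an $n$-fold $S$ with $\cg(S)\le d/2$, and a subgroup $G_1\le G$ of $d$-bounded index which acts on $S$ with a kernel of order at most $d$.
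\end{prop}
\begin{proof}
Assume that $X$ is smooth and projective, that $G$ acts regularly, and that both are defined over $k_0$. Put $T=3d+1$, and let
\[W_m\subset H^0(X\times X,\,mK_X\boxtimes mK_X)\]
be the space of sections of order at least $Tm$ along the diagonal. Call two generic points $x,y\in X$ \emph{partners} if, for every $m$, each element of $W_m$ has order at least $m$ at $(x,y)$. This relation is symmetric, and invariant under $G$ and $\Aut(\C/k_0)$.

\emph{Step 1. A generic point has at most $N_0$ partners.}
Let $m$ be large and divisible, and put $v=\vol(K_X)$. The conormal bundle of the diagonal is $\Omega$. So Lemma \ref{count}, applied to the canonical model, gives
\begin{equation}\label{up}
\operatorname{codim}W_m\le\sum_{j<Tm}h^0\bigl(S^j\Omega\otimes\OO(2mK_X)\bigr)\le(1+o(1))\frac{(Tm)^n}{n!}\cdot\frac{((T+2)m)^nv}{(n-1)!}.
\end{equation}
Suppose that $x$ has distinct partners $y_1,\dots,y_N$, where $N=N_0+1$. Blow them up on the canonical model, with exceptional divisors $E_i$. Each $y_i$ is generic and $\eps(X)>N$. Hence $K-\sum E_i$, the average of the divisors $K-NE_i$, is ample. So $H^0(mK_X)$ surjects onto $\bigoplus_i\OO_{y_i}/\mathfrak m_{y_i}^m$. Choose sections $g_b$ defined over $k_0$ which map to a basis, and a basis $f_a$ of $H^0(mK_X)$ over $k_0$.

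Let $\sum c_{ab}f_a\otimes g_b\in W_m$ with $c_{ab}\in k_0$. Its restriction to $\{x\}\times X$ has order at least $m$ at each $y_i$. So $\sum_ac_{ab}f_a(x)=0$ for every $b$. As $x$ is generic, all $c_{ab}$ vanish. Since $W_m$ is defined over $k_0$, we get
\[\operatorname{codim}W_m\ge(1+o(1))\frac{m^nv}{n!}\cdot\frac{Nm^n}{n!}.\]
With \eqref{up} this gives $N\le n\,T^n(T+2)^n\le N_0$, a contradiction.

\emph{Step 2. Pencils produce partners.}
Choose a family $\mathcal C$ of smooth projective curves, defined over $k_0$, which map birationally onto their images in $X$, connect general pairs of points, and carry pencils of degree $d'\le d$. Let $C$ be a generic member and $g$ its genus. The bundle $\Omega_X|_C$ embeds in $\Omega_{\mathcal C}|_C$, an extension of $\omega_C$ by a trivial bundle. Hence $0<K_X\cdot C\le2g-2$.

The components of $C\times_{\mathbb P^1}C$ other than the diagonal $\Delta_C$ have total degree $d'-1$ over $C$. Together they meet $\Delta_C$ in the ramification divisor, which has degree $2g-2+2d'$. So one of them, with normalization $\Gamma$ and degree $a$ over either factor, satisfies
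\[\Gamma\cdot\Delta_C\ge a(2g-2)/d.\]
Let $0\ne s\in W_m$, and let $j$ be its order at a general point of the image of $\Gamma$ in $X\times X$. Suppose that $j<Tm$. The $j$-jet of $s$ is a non-zero section of $S^j\Omega_{X\times X}\otimes\OO(mK_X\boxtimes mK_X)$ on $\Gamma$. It vanishes along $(Tm-j)\Delta_C|_\Gamma$. By the previous paragraph, line subsheaves of this bundle have degree at most $(j+2m)a(2g-2)$. Therefore
\[Tm-j\le d(j+2m),\qquad\text{that is,}\qquad j\ge m.\]
So a very general point of $\Gamma$ gives a pair of partners.

\emph{Step 3. The variety $S$.}
The equivalence relation generated by $\Gamma$ gives a factorization $C\to C_1\to\mathbb P^1$, in which the first map has degree $e\ge2$. For very general $x\in C$, let $\sigma(x)\subset X$ be the image of the fibre of $C\to C_1$ through $x$. It is a \emph{cluster}: a set of $e$ generic points which is connected under the partner relation. By Step 1, a generic point lies in at most $M$ clusters, with $M$ $d$-bounded. In particular $\sigma(x)$ is algebraic over $k_0(x)$. Conversely $x$ is algebraic over $k_0(\sigma(x))$. So the $k_0$-closure $S$ of the point $\sigma(x)$ in the $e$-th symmetric power of $X$ has dimension $n$.

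For every $h\in G$, the generic points of $hS$ are clusters, and one of them contains $x$. Hence $S$ has at most $M$ translates, and its stabilizer $G_1$ has index at most $M$. The kernel of the action of $G_1$ on $S$ permutes $\sigma(x)$ freely, so it has order at most $e\le d$.

Finally let $(x,x')\in C\times C$ be very general. It maps to a generic point of $X\times X$. So $(\sigma(x),\sigma(x'))\in S\times S$ has transcendence degree $2n$ over $k_0$, and is generic. Both points lie on the image of $C_1$, whose gonality is at most $d/e$.
\end{proof}

\section{Finite group actions on Calabi--Yau varieties}\label{CY}

\begin{thm}\label{CYthm}
Let $V$ be a projective klt variety of dimension $n$ with $K_V\sim_\Q0$. For every finite $G\le\Aut(V)$, the subgroup $G\cap\Aut^0(V)$ has bounded index in $G$.
\end{thm}

We first treat abelian groups which preserve no divisor of intermediate Iitaka dimension.

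\begin{lem}\label{wron}
Let $V$ be a projective canonical $n$-fold with $K_V\sim0$, let $A\le\Aut(V)$ be finite and abelian, and let $L$ be an ample Cartier divisor on $V/A$. Polarize the diagonal quotient $(V\times V)/A$ by $L\boxtimes L$. Then
$\eps((V\times V)/A)\le c\,w(V/A)$ with $c$ bounded.
\end{lem}
\begin{proof}
We denote the pullback of $L$ to $V$ by the same letter. Put $v=\vol(V/A,L)$ and $w=w(V/A)$, so $v\le w^n$. Fix a rational $t<\eps((V\times V)/A)$, and let $m=tk$ with $k$ large and divisible. The space
\[H^0(kL\boxtimes kL)^A=\bigoplus_\chi H^0(V,kL)_\chi\otimes H^0(V,kL)_{\chi^{-1}}\]
separates $m$-jets at a general point. Choose in it $r=\binom{m+2n}{2n}$ eigenvectors of $A\times A$ with independent $m$-jets there. The determinant of their $m$-jets is a non-zero section of $r(kL\boxtimes kL)$, because $K_V\sim0$. Its divisor $D$ is $(A\times A)$-invariant.

For some fixed $k_1$, every character of $A$ occurs in $H^0(V,k_1L)$. Multiplication by such eigensections shows that
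\[|A|\cdot\dim H^0\bigl(V_0,S^j\Omega\otimes\OO(2kL)\bigr)^A\le h^0\bigl(V_0,S^j\Omega\otimes\OO((2k+k_1)L)\bigr).\]
By Lemma \ref{count}, vanishing to order $2m$ along the diagonal therefore imposes at most
\[(1+o(1))\frac{(2m)^n}{n!}\cdot\frac{(2k)^nv}{(n-1)!}\]
conditions on invariant sections. This is at most $r/2$ if $t^n>c_1v$, for a suitable bounded $c_1$. In that case we change the basis of the span of our eigenvectors so that at least half of its members vanish to order $2m$. Their $m$-jets vanish to order $m$. So $D$ has multiplicity at least $mr/2$ along the diagonal. Its restriction to $V\times\{x\}$, for very general $x$, descends to $V/A$ and gives $mr/2\le rkw$. Thus $t\le\max(2,c_1^{1/n})\,w$.
\end{proof}

\begin{lem}\label{prim}
In Lemma \ref{wron}, assume also that $V$ is terminal, that $q(V)=0$, and that every $A$-invariant effective divisor has Iitaka dimension $0$ or $n$. Then $|A|$ is bounded.
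\end{lem}
\begin{proof}
Let $\Gamma$ be generated by the diagonal action of $A$ on $V\times V$ and the exchange of the factors. Since $q(V)=0$, a $\Gamma$-invariant effective divisor on $V\times V$ is equivalent to $D_1\boxtimes D_1$, where $D_1$ is effective with $A$-invariant class. So it has Iitaka dimension $0$ or $2n$.

We claim that $w/\eps$ is bounded for both $V/A$ and $(V\times V)/\Gamma$. The argument is the same, and we give it for $V/A$. Choose a bounded $\lambda$ with $(n+1)/(\lambda-1)<1/m$, where $m$ is as in \eqref{hmx}. If $w>2\lambda^n\eps$, then Lemma \ref{gap} gives an invariant rational map $V\dashrightarrow B$, with $0<\dim B<n$, whose fibres have components $F$ not of general type. Resolve it by $V'\to V$, and let $H$ be the pullback to $V'$ of an ample effective divisor on $B$. Its image on $V$ is invariant and has positive Iitaka dimension, so it is big. As $V$ is terminal, $K_{V'}$ is equivalent to an effective divisor containing every exceptional divisor. Hence $H+aK_{V'}$ is big for large $a$. Restricting to a very general fibre shows that $F$ is of general type, a contradiction.

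Let $v=\vol(V,L)$, and write $\lesssim$ for inequality up to a bounded factor. The claim and Lemma \ref{wron} give
\[\Bigl(\frac{v^2}{|A|}\Bigr)^{1/2n}\le w(V^2/\Gamma)\lesssim\eps(V^2/\Gamma)\le\eps(V^2/A)\lesssim w(V/A)\lesssim\eps(V/A)\le\Bigl(\frac{v}{|A|}\Bigr)^{1/n}.\]
So $|A|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CYthm}]
We use induction on $n$. Note that if $q(V)=0$, the theorem says that $|G|$ is bounded.

\emph{Step 1. We may assume that $V$ is canonical and $K_V\sim0$.}
On the index one cover $\tilde V$, the lifts of $G$ form a central extension $\tilde G$ of $G$ by the deck group. The group $\tilde G\cap\Aut^0(\tilde V)$ lies in the centralizer of the deck group in $\Aut^0(\tilde V)$. This centralizer has boundedly many components, and its identity component acts on $V$. So the theorem for $\tilde V$ implies it for $V$.

\emph{Step 2. The case $q(V)>0$.}
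Let $T=\Aut^0(V)$. The volume form, Hodge symmetry and Serre duality give $\dim T=h^0(\Omega^{[n-1]})=h^{n-1}(\OO_V)=q(V)$. So $T\to\operatorname{Alb}(V)$ is an isogeny. If $\Gamma$ is its kernel and $F$ is an Albanese fibre, then $V=(T\times F)/\Gamma$. The group $\Gamma$ preserves the volume form of $F$. So $Q=V/T=F/\Gamma$ is klt, with $K_Q\sim0$ and $q(Q)=0$. By induction and Minkowski's theorem, a subgroup of bounded index in $G$ acts trivially on $Q$ and centralizes $T$. An element of it has the form $x\mapsto t(x)\cdot x$ for a rational map $t:Q\dashrightarrow T$. This map is constant, so the element lies in $T$.

\emph{Step 3. The case $q(V)=0$.}
A finite group whose abelian subgroups are bounded is itself bounded, because each Sylow subgroup has a self-centralizing normal abelian subgroup. So let $G$ be abelian. After an equivariant terminalization, $V$ is terminal and $Y=V/G$ is $\Q$-factorial. Let $\Delta$ be the branch divisor. Choose an effective divisor $D$ on $Y$ with the least positive Iitaka dimension. By Lemma \ref{prim} we may assume that $\kappa(D)<n$.

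A good minimal model of $(Y,\Delta+\eta D)$, for small $\eta>0$, gives a birational contraction $Y\dashrightarrow Y'$ and a contraction $Y'\to S$ with $\dim S=\kappa(D)$. Let $V'$ be the normalization of $Y'$ in $\C(V)$, and let $V'\to B\to S$ be the Stein factorization. Then $V'$ is klt with $K_{V'}\sim_\Q0$, and $S=B/\bar G$, where $\bar G$ is the image of $G$ in $\Aut(B)$.

Let $\mathcal A$ be the identity component of the automorphism group of the generic fibre of $V'\to B$. Its trace acts birationally on $V$, so the trace is zero. By induction the kernel of $G\to\bar G$ lies in $\mathcal A(\C(B))$ up to bounded index. It remains to bound $\bar G$ and the rational torsion of $\mathcal A$.

By Lemma \ref{den} and Theorem \ref{bdd}(b), $K_S+\Delta_S+M\sim_\Q0$ for a generalized $\epsilon$-lc pair, with $\epsilon=\epsilon(n)$. The branch divisor $R$ of $B\to S$ satisfies $R\le\Delta_S$, since $\Delta_S-R$ pulls back to the effective discriminant of $V'\to B$. Consider $K_S+R$ on a small $\Q$-factorialization. Its negative is pseudo-effective.

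Suppose that $K_S+R$ is pseudo-effective too. Then $B$ is klt with $K_B\sim_\Q0$ and $q(B)=0$, so $\bar G$ is bounded by induction. The moduli part of $V'\to B$ is numerically trivial, so this fibration is isotrivial \cite[Theorem 3.3]{Am05}. Lemma \ref{tors} bounds the torsion.

Otherwise a $(K_S+R)$-MMP ends with a Mori fibre space $S'\to S''$. The maps $Y\dashrightarrow Y'$ and $S\dashrightarrow S'$ extract no divisors. So the mobile pullback to $Y$ of an ample divisor on $S''$ has Iitaka dimension $\dim S''$. By the choice of $D$, the variety $S''$ is a point. Thus $(S',R')$ is an $\epsilon$-lc log Fano pair, and the normalization $B'$ of $S'$ in $\C(B)$ is an $\epsilon$-lc Fano variety. Both $S'$ and $B'$ are bounded by Theorem \ref{bdd}(c). The coefficients of $R'$ are standard and at most $1-\epsilon$, and its degree is bounded. So $K_{S'}+R'$ has bounded Cartier index \cite[Lemma 2.24]{Bi19}. Therefore
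\[|\bar G|=\vol(-K_{B'})/\vol(-K_{S'}-R')\]
is bounded. Finally $B'$ is rationally connected \cite{Zh06}, so Lemma \ref{tors} applies with $d=1$.
\end{proof}

\section{Groups acting along the fibres}\label{FA}

\subsection{The Iitaka fibration}
\begin{prop}\label{Iit}
Let $Z$ be non-uniruled of dimension at most $n$, and let $G\le\Bir(Z)$ be finite. Let $K$ be the kernel of the action of $G$ on the base $B$ of the Iitaka fibration. Then
\begin{enumerate}[(a)]
\item $K$ has an abelian subgroup of bounded index and rank at most $2n$,
\item $|G:K|/v(Z)$ is bounded,
\item if $\cg(Z)\le d$, then $K$ is almost central, with $d$-bounded constants.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G$ act regularly on a smooth projective $Z$. Let $(Y,\Delta)$ be a good minimal model of $Z/G$ with its branch divisor, and let $f:Y\to S$ satisfy $K_Y+\Delta\sim_\Q f^*D$ with $D$ ample. Let $Z'$ be the normalization of $Y$ in $\C(Z)$. The Stein factorization $Z'\to B\to S$ gives a model of the Iitaka fibration, and its generic fibre $F$ is klt with $K_F\sim_\Q0$. The canonical rings of $Z$ and $Z'$ agree in divisible degrees. So $v(Z)=|G:K|\vol(D)$, and (b) follows from Lemma \ref{den} and Theorem \ref{bdd}(b).

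Put $\mathcal A=\Aut^0(F)$. By Theorem \ref{CYthm}, the group $A=K\cap\mathcal A(\C(B))$ satisfies (a). Let $T\subset\mathcal A$ be the $\C(B)/\C$-trace. The quotient $\mathcal A/T$ has zero trace, and $\cg(B)\le d$. So $A\cap T(\C)$ has $d$-bounded index in $A$ by Lemma \ref{tors}. Conjugation by $G$ acts on the complex abelian variety $T$ by group automorphisms. By Minkowski's theorem a subgroup of bounded index acts trivially. This proves (c).
\end{proof}

\subsection{The MRC fibration}
We need two results of Prokhorov and Shramov. First, a finite group acting on a projective rationally connected $n$-fold has a subgroup of bounded index with a fixed point (\cite[Theorem 4.2]{PS16} and \cite{Bi21}). Second, let $V\to V'$ be an equivariant contraction with $V$ klt and $-K_V$ relatively ample. Then every proper invariant subvariety of $V'$ is dominated, with rationally connected general fibres, by a proper invariant subvariety of $V$ \cite[Lemma 3.4]{PS16}. We call the latter a \emph{lift}.

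\begin{lem}\label{fix}
Let a finite group $G$ act on a projective $n$-fold $X$, not necessarily faithfully. Let $N$ be the kernel of its action on $R(X)$. After replacing $G$ by a subgroup of bounded index, there is an invariant irreducible subvariety $W\subset X$ on which $N$ acts through a group of bounded order.
\end{lem}
\begin{proof}
We use induction on $n$ and pass to subgroups of bounded index without comment. We may assume that $X$ is smooth and uniruled. An equivariant MMP gives a Mori fibre space $X\dashrightarrow F\to B$, and $R(B)=R(X)$. If $N$ has bounded image on $F$, we take $W=X$. Apart from this case, we construct a proper invariant subvariety $Y\subset F$ such that $N$ has bounded image on $R(Y)$.

Induction gives $W_B\subset B$. If $W_B\ne B$, let $Y$ be a lift of $W_B$. If $W_B=B$, then the kernel $N'$ of the action on $B$ has bounded index in $N$. The generic fibre $F_\eta$ is a terminal Fano variety. By Theorem \ref{bdd}(c), a bounded multiple of $-K_{F_\eta}$ embeds it with bounded degree in a projective space of bounded dimension, and $N'$ acts linearly on the sections. The image of $N'$ has a characteristic abelian subgroup $A_0$ of bounded index and bounded rank. For a suitable bounded $a$, the group $A_0^a$ of $a$-th powers has a geometric fixed point on $F_\eta$. Its fixed locus is the intersection of $F_\eta$ with boundedly many linear spaces, so it has boundedly many components. The group $G$ permutes them, and we let $Y$ be the closure of one of them. Then $N$ has bounded image on $Y$. If $Y=F$, we are in the excluded case.

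Now go back through the MMP. At each step take the image of $Y$ in the target of the divisorial or flipping contraction, and then a lift. This replaces $R(Y)$ by a variety which it dominates equivariantly. We arrive at a proper invariant $Y\subset X$ such that $N$ has bounded image on $R(Y)$. Apply induction to $Y$.
\end{proof}

\begin{prop}\label{MRC}
Let $X$ be an $n$-fold and let $G\le\Bir(X)$ be finite. The kernel $N$ of the action of $G$ on $R(X)$ is almost central.
\end{prop}
\begin{proof}
Let $G$ act regularly on a smooth projective $X$, and take $W$ from Lemma \ref{fix}. Let $I\le N$ be the subgroup acting trivially on $W$. It is normal in $G$ and has bounded index in $N$. It acts faithfully on the conormal space of $W$ at the generic point, a $\C(W)$-vector space of dimension at most $n$. So $I$ has a characteristic abelian subgroup $A$ of bounded index and rank at most $n$. The group $G$ acts semilinearly on this space and fixes the roots of unity. Hence it permutes the characters of $A$ which occur, and there are at most $n$ of them. The kernel of this permutation action centralizes $A$.
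\end{proof}

\section{Proof of the Main Theorem}\label{PMT}

We write $\exp(G)$ for the exponent of $G$.

\begin{thm}\label{almost}
Let $X$ be a complex $n$-fold with $\cg(X)\le d$, and let $G\le\Bir(X)$ be finite. Then $G$ has a nilpotent subgroup of class at most $n$ and $d$-bounded index. Moreover the rank of $G$ and the ratio $|G|/\exp(G)^{2n^2}$ are $d$-bounded.
\end{thm}
\begin{proof}
We use induction on $n$, and for fixed $n$ induction on $d$. The case $n=0$ is trivial.

Suppose that $X$ is not of general type. Let $B$ be the base of the MRC fibration if $X$ is uniruled, and of the Iitaka fibration otherwise. Then $\dim B<n$ and $\cg(B)\le d$. The kernel $K$ of the action on $B$ is almost central, by Proposition \ref{MRC} or Proposition \ref{Iit}(c). In particular $|K|/\exp(G)^{2n}$ is $d$-bounded. Induction and Lemma \ref{ext} give the claims, since $2n+2(n-1)^2\le2n^2$.

Suppose that $X$ is of general type, so $d\ge2$. If $\eps(X)\le N_0+1$, then Proposition \ref{small} lowers the dimension. Otherwise Proposition \ref{Cast} lowers the gonality. In both cases a subgroup of $d$-bounded index acts on the new variety with $d$-bounded kernel. Induction and the first part of Lemma \ref{ext} apply.
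\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), take the normal core of the subgroup in Theorem \ref{almost}.

Let $Z=R(X)$, and let $N$ be the kernel of the action of $G$ on $Z$. Let $G_0$ be the kernel of the action on the base $B$ of the Iitaka fibration of $Z$, and put $\bar G=G/G_0$. By Proposition \ref{Iit}(b), $|\bar G|/v(X)$ is bounded. By Proposition \ref{Iit}(a), Proposition \ref{MRC} and Lemma \ref{ext}, the group $G_0$ has bounded rank and a subgroup of class at most two and bounded index. We may take this subgroup characteristic in $G_0$, hence normal in $G$. This proves (ii).

Apply Theorem \ref{almost} to the action of $\bar G$ on $B$. A finite nilpotent group has an element whose order is its exponent. So $\bar G$ has a cyclic subgroup of index at most a $d$-bounded multiple of $|\bar G|^{1-1/(2n^2)}$. Let $H\le G$ be its preimage. By Proposition \ref{Iit}(c), the group $H/N$ is an extension of a cyclic group by an almost central one. So it has $d$-bounded rank and an abelian subgroup of $d$-bounded index. Proposition \ref{MRC} and Lemma \ref{ext} now give a subgroup of class at most two and $d$-bounded index in $H$. This proves (iii).
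\end{proof}

\end{document}
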